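\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Li}{\mathrm{Li}_2}

\title[Asymptotics of Rademacher's coefficients]
{A short proof of the asymptotics of Rademacher's partial fraction coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Rademacher conjectured that the partial fraction coefficients of the
  generating function of partitions into at most $N$ parts converge as
  $N\to\infty$. Drmota and Gerhold refuted this by finding the asymptotics
  of the coefficients that belong to the pole at~$1$. We give a short,
  self-contained proof of their theorem. It uses the trapezoidal rule,
  Stirling's formula, and Laplace's method on one fixed contour, and every
  inequality in it can be checked by hand.
\end{abstract}

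\maketitle

\section{Introduction}

Rademacher~\cite{Ra73} used his exact formula for the partition numbers to
expand $\prod_{j\geq1}(1-x^j)^{-1}$ into partial fractions. He expected the
coefficients of this expansion to be the limits, as $N\to\infty$, of the
coefficients in
\[
  \prod_{j=1}^N \frac{1}{1-x^j} = \sum_{k=1}^N
    \sum_{\substack{0\leq h<k \\ \gcd(h,k)=1}} \sum_{l=1}^{\lfloor N/k \rfloor}
    \frac{C_{h,k,l}(N)}{(x-e^{2\pi i h/k})^l}.
\]
Computations of Sills and Zeilberger~\cite{SiZe13} pointed instead to
oscillations of growing amplitude. The conjecture was disproved
independently by Drmota and Gerhold~\cite{DrGe14}, who determined the
asymptotics of $C_{0,1,l}(N)$, and by O'Sullivan~\cite{oS16a,oS16b}, who
treated certain finite sums of the coefficients. By combining the two
approaches with further analysis, O'Sullivan~\cite{oS20} later obtained
complete asymptotic expansions at all roots of unity.

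This note gives a short proof of the theorem of Drmota and Gerhold. Its
statement involves the dilogarithm $\Li(w)=\sum_{k\geq1}w^k/k^2$,
$|w|\leq1$. Logarithms, arguments and powers take their principal values.
Let $z_0\approx-1.61+7.42i$ be the root of
\begin{equation}\label{eq:z0}
  \log(1-e^z) + \frac{1}{z}\Big(\Li(e^z)-\frac{\pi^2}{6}\Big) = 0
\end{equation}
near this value (its existence is checked in Section~\ref{se:saddle}),
and put
\begin{equation}\label{eq:a}
  w_0=1-e^{z_0},\qquad \rho=e^{ia},\qquad
  a = \frac{\pi}{2} - \frac12 \arg\frac{e^{z_0}}{z_0w_0} \approx 1.79.
\end{equation}

\begin{theorem}\label{thm:main}
  Let $l\geq1$ be a fixed integer and $b=1/|w_0|\approx1.07$. Then
  \begin{equation}\label{eq:main}
    C_{0,1,l}(N) = b^N N^{-l-1} H_l(N) + O(b^N N^{-l-2}), \quad N\to\infty,
  \end{equation}
  where
  \begin{multline*}
    H_l(N) = \frac{(-1)^{l-1}}{\pi}\sqrt{-\frac{z_0w_0}{\rho^2e^{z_0}}}
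    \Bigg(\Im\bigg(\frac{\rho(-z_0)^{l-1/2}}{\sqrt{w_0}}\bigg)\cos(N\arg w_0)\\
    -\Re\bigg(\frac{\rho(-z_0)^{l-1/2}}{\sqrt{w_0}}\bigg)\sin(N\arg w_0)\Bigg)
  \end{multline*}
  is bounded and has period $2\pi/|\arg w_0|\approx31.96$.
\end{theorem}

The function $H_l$ is a sine wave of non-zero amplitude, and
$0<|\arg w_0|<\pi/2$. Hence $H_l(N)$ does not tend to zero along the
integers, and $C_{0,1,l}(N)$ is unbounded. The error term in~\cite{DrGe14}
is $O(b^NN^{-l-117/112})$. The sharper one in~\eqref{eq:main} is known
from~\cite{oS20}.

The proof in~\cite{DrGe14} (we refer to the arXiv version of December 2013)
approximates the integrand of a Cauchy integral by a Mellin transform, which
requires bounds for zeta functions and polylogarithms on vertical lines. The
approximation deteriorates near the imaginary axis. That region and the right
half-plane therefore need estimates of their own, one of them obtained by
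cylindrical algebraic decomposition, and the contour depends on~$N$.

We keep the Cauchy integral, the saddle point and the reflection
formula~\eqref{eq:refl} from~\cite{DrGe14}. The idea of crossing the saddle
point along a ray from the origin is O'Sullivan's
\cite[Section~5.2]{oS16a}; he reduces the inequality needed on his path to a
finite computation with truncated series. Euler--Maclaurin summation is
applied to products of the present kind in both \cite{DrGe14}
and~\cite{oS16a}, and we claim no novelty for the approximation in
Lemma~\ref{le:prod} (see also~\cite{oS20}), which needs only its simplest
case. Our contribution is the treatment of the contour. Along the ray, the
real part of the exponent is the running mean of an elementary function, and
the saddle point equation says that this function equals its mean at~$z_0$.
The crucial inequality can then be read off from the signs of sine and
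cosine. We close the contour by its own mirror images, so that the right
half-plane needs no further analysis.

Section~\ref{se:trap} approximates the integrand. In
Section~\ref{se:saddle} we choose the contour and evaluate the contribution
of the saddle points. Section~\ref{se:rest} shows that the rest of the
contour is negligible, which finishes the proof. We close with some remarks
on the scope of the argument.

\section{Trapezoidal rule asymptotics}\label{se:trap}

The number $C_{0,1,l}(N)$ is the residue of
$(x-1)^{l-1}\prod_{j=1}^N(1-x^j)^{-1}$ at $x=1$. The substitution
$x=e^{z/N}$ gives
\begin{equation}\label{eq:cauchy}
  C_{0,1,l}(N) = \frac{(-1)^{l-1}}{2\pi i N^l}\oint_\Gamma F(z,N)\,dz,
\end{equation}
where
\[
  F(z,N) := e^{z/N}\big(N(1-e^{z/N})\big)^{l-1}P_N(z), \qquad
  P_N(z) := \prod_{j=1}^N\frac{1}{1-e^{jz/N}}.
\]
The only pole of $P_N$ in the star-shaped domain
\[
  \Omega := \mathbb{C}\setminus\{iy : y\in\mathbb{R},\ |y|\geq2\pi\}
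\]
is the origin. So $\Gamma$ may be any closed contour in
$\Omega\setminus\{0\}$ that winds once around the origin in the positive
sense. On a fixed contour of this kind we have, uniformly,
\begin{equation}\label{eq:FP}
  F(z,N) = (-z)^{l-1}P_N(z)\big(1+O(1/N)\big).
\end{equation}
For $\Re z\leq0$, define the continuous functions
\[
  L(z) := \Li(e^z)-\frac{\pi^2}{6} \qquad\text{and}\qquad
  \Phi(z) := \frac{L(z)}{z}\quad(z\neq0).
\]
They are analytic for $\Re z<0$, where $L'(z)=-\log(1-e^z)$.

\begin{lemma}\label{le:prod}
  Uniformly on compact subsets of
  $D:=\{z\in\Omega : \Re z\leq0,\ z\neq0\}$,
  \[
    P_N(z) = \frac{1}{\sqrt{2\pi N}}\,\frac{\sqrt{-z}}{\sqrt{1-e^z}}\,
      e^{N\Phi(z)}\big(1+O(1/N)\big).
  \]
\end{lemma}

\begin{proof}
  The function $z/(e^z-1)$ is analytic and has no zeros in~$\Omega$. It
  therefore equals $e^{g(z)}$, with $g$ analytic in $\Omega$ and $g(0)=0$,
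  and
  \begin{equation}\label{eq:exact}
    P_N(z) = \frac{N^N}{N!\,(-z)^N}\exp\bigg(\sum_{j=1}^N g(jz/N)\bigg).
  \end{equation}
  If $z$ ranges over a compact subset of~$\Omega$, then the second derivative
  of $t\mapsto g(tz)$ is uniformly bounded on $[0,1]$. The trapezoidal rule
  thus yields
  \[
    \sum_{j=1}^N g(jz/N) = N\int_0^1 g(tz)\,dt+\tfrac12 g(z)+O(1/N).
  \]
  On $D$ we have $g(z)=\log(-z)-\log(1-e^z)$, since both sides are continuous
  logarithms of the same function and are real for $z<0$. As $L(0)=0$, it
  follows that
  \[
    \int_0^1 g(tz)\,dt = \log(-z)-1+\Phi(z)
  \]
  for $\Re z<0$, and by continuity on all of~$D$. Insert these formulas
  into~\eqref{eq:exact}, together with Stirling's formula
  $N^N/N!=e^N(2\pi N)^{-1/2}(1+O(1/N))$.
\end{proof}

\section{Saddle point asymptotics}\label{se:saddle}

Write $z_0=\omega y_0$, where $y_0=\Im z_0$ and $\omega=i-\delta$ with
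$\delta$ real. All we need to know about the numerical value of $z_0$ is that
\begin{equation}\label{eq:num}
  2\pi<y_0<\tfrac52\pi, \qquad \tfrac15<\delta<\tfrac14, \qquad \log b>0.06.
\end{equation}
This is clear from the approximations in the introduction. For completeness,
here is a rigorous check. (A general study of such roots can be found
in~\cite{oS16c}.) Equation~\eqref{eq:z0} states that $G(z):=zL'(z)-L(z)$
vanishes, and $G'(z)=ze^z/(1-e^z)$. At $z_*=-1.61+7.42i$, seven terms of the
power series in $e^{z_*}$ give $L(z_*)\approx-1.5682+0.1886i$ and
$L'(z_*)\approx0.06857+0.19547i$. Thus $|G(z_*)|<0.01$, whereas
$|G'(z_*)|>1.6$. On the disk $|z-z_*|\leq0.01$ we have $|e^z|<0.21$, hence
$|L''|<0.3$ and $|G''|<3$. Comparing $G(z)$ with $G'(z_*)(z-z_*)$, we see
from Rouch\'e's theorem that the disk contains exactly one root~$z_0$. Since
$\log b=\Re L'(z_0)>0.068-0.003$, this root satisfies~\eqref{eq:num}.

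By~\eqref{eq:z0} we have $\Phi(z_0)=L'(z_0)$. Differentiating
$z\Phi(z)=L(z)$ twice, we find
\begin{equation}\label{eq:saddle}
  \Phi(z_0)=-\log w_0, \qquad \Phi'(z_0)=0, \qquad
  \Phi''(z_0)=\frac{L''(z_0)}{z_0}=\frac{e^{z_0}}{z_0w_0}.
\end{equation}
So $z_0$ is a saddle point of~$\Phi$, at height $\Re\Phi(z_0)=\log b$.

Let $\gamma$ be the path in the second quadrant that follows the polygon with
vertices
\[
  (2\pi-\varepsilon)i, \qquad 2\pi i-\varepsilon, \qquad 2\pi\omega, \qquad
  60\,\omega/|\omega|,
\]
and then the circle $|z|=60$ to the point~$-60$. The constant
$\varepsilon\in(0,1)$ will be fixed in Lemma~\ref{le:max}. The first side of
the polygon avoids the pole at $2\pi i$, the second is horizontal, and the
third lies on the ray from the origin through~$z_0$ and contains~$z_0$. Note
that $\gamma$ is a compact subset of~$D$. In~\eqref{eq:cauchy} we take for
$\Gamma$ the union of $\gamma$ and its mirror images $\bar\gamma$, $-\gamma$
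and $-\bar\gamma$, oriented counterclockwise.

The behavior of $\Re\Phi$ on the ray is governed by the elementary function
\[
  u(y) := \Re L'(\omega y)
   = -\tfrac12\log\big(1-2e^{-\delta y}\cos y+e^{-2\delta y}\big),
\]
which satisfies $u(y_0)=\log b$. For $2\pi\leq y\leq\frac52\pi$ we have
$\sin y+\delta\cos y\geq\delta(\sin y+\cos y)\geq\delta$, and so
\begin{equation}\label{eq:u}
  u'(y) = -\frac{e^{-\delta y}\,(\sin y+\delta\cos y-\delta e^{-\delta y})}
   {|1-e^{\omega y}|^2}<0, \qquad 2\pi\leq y\leq\tfrac52\pi.
\end{equation}

We now apply Laplace's method (cf.~\cite{deBr58}) at~$z_0$.
By~\eqref{eq:saddle},
\[
  \Phi(z_0+\omega t) = -\log w_0-\tfrac12\kappa t^2+R(t), \qquad
  R(t)=c_0t^3+O(t^4),
\]
where $c_0$ is a constant and
$\kappa:=-\omega^2\Phi''(z_0)=-\omega L''(z_0)/y_0$. From~\eqref{eq:u} we get
$\Re\kappa=-u'(y_0)/y_0>0$. Fix $\eta\in(0,y_0-2\pi)$ so small that
$|R(t)|\leq\frac14t^2\,\Re\kappa$ for $-\eta\leq t\leq\eta$. We call the
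corresponding segment $z=z_0+\omega t$ the central part of~$\gamma$. Put
$A(z):=(-z)^{l-1/2}/\sqrt{1-e^z}$. Combine~\eqref{eq:FP} and
Lemma~\ref{le:prod} with the Taylor expansion of $A$ at~$z_0$ and the
inequality $|e^v-1-v|\leq|v|^2e^{|v|}$ for $v=NR(t)$. On the central part,
this gives
\begin{multline*}
  \sqrt{2\pi N}\,w_0^N F(z_0+\omega t,N)
  = e^{-N\kappa t^2/2}\big(A(z_0)+c_1t+c_2Nt^3\big)\\
  +O\Big(\big(N^{-1}+t^2+Nt^4+N^2t^6\big)e^{-Nt^2\Re\kappa/4}\Big)
\end{multline*}
with constants $c_1,c_2$. Upon integration over $[-\eta,\eta]$, the odd terms
vanish and the error term contributes $O(N^{-3/2})$. The remaining Gaussian
integral is $\sqrt{2\pi/(N\kappa)}$, up to an exponentially small error.
Therefore
\begin{equation}\label{eq:central}
  I_N := \int_{z_0-\omega\eta}^{z_0+\omega\eta}F(z,N)\,dz
  = \frac{\omega}{\sqrt\kappa}\,\frac{A(z_0)}{N}\,w_0^{-N}+O(b^NN^{-2}).
\end{equation}

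To express this in terms of~$\rho$, note that
$\alpha:=-\rho^2\Phi''(z_0)$ is positive by~\eqref{eq:a}, and that the first
radical in $H_l$ is $1/\sqrt\alpha$. The numbers $\omega/\sqrt\kappa$ and
$\rho/\sqrt\alpha$ have the same square. Both have their argument in
$[0,\pi)$, because $\frac12\pi<\arg\omega<\frac34\pi$,
$|\arg\sqrt\kappa|<\frac14\pi$ and $0\leq a<\pi$. So they are equal.

Since $F(\bar z,N)=\overline{F(z,N)}$, the integral over the conjugate of the
central part, oriented as in~$\Gamma$, is $-\overline{I_N}$. The two segments
together contribute
\[
  \frac{(-1)^{l-1}}{\pi N^l}\,\Im I_N
  = \frac{b^N}{N^{l+1}}\,\frac{(-1)^{l-1}}{\pi\sqrt\alpha}\,
    \Im\big(\rho A(z_0)e^{-iN\arg w_0}\big)+O(b^NN^{-l-2})
\]
to~\eqref{eq:cauchy}. This is the right-hand side of~\eqref{eq:main}.

\section{Estimates away from the saddle points}\label{se:rest}

All other parts of $\Gamma$ are controlled by the following inequality.

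\begin{lemma}\label{le:max}
  If $\varepsilon$ is small enough, then $\Re\Phi(z)<\log b$ for all
  $z\in\gamma\setminus\{z_0\}$.
\end{lemma}

\begin{proof}
  First let $z=\omega y$ with $2\pi\leq y\leq\frac72\pi$ and $y\neq y_0$.
  The function $y\,\Re\Phi(\omega y)=\Re\big(L(\omega y)/\omega\big)$ has
  derivative $u(y)$, and $\Re\Phi(z_0)=\log b=u(y_0)$. Hence
  \begin{equation}\label{eq:mean}
    y\big(\Re\Phi(\omega y)-\log b\big)=\int_{y_0}^y\big(u(s)-u(y_0)\big)\,ds.
  \end{equation}
  By~\eqref{eq:u}, $u$ decreases strictly on $[2\pi,\frac52\pi]$, and this
  interval contains~$y_0$. On $[\frac52\pi,\frac72\pi]$ we have
  $\cos s\leq0$, so that $u(s)<0<u(y_0)$. The integrand in~\eqref{eq:mean}
  thus has the sign of $y_0-s$, and the integral is negative.

  Farther out, the trivial bound $|\Li(w)|\leq\frac{\pi^2}{6}|w|$ suffices.
  It shows that
  \[
    \Re\Phi(z)\leq\frac{\pi^2}{6|z|}\bigg(\frac{|\Re z|}{|z|}+e^{\Re z}\bigg).
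  \]
  For $z=\omega y$ with $y\geq\frac72\pi$, we infer from~\eqref{eq:num} that
  $\Re z<-2$, $|z|>11$ and $|\Re z|/|z|<\frac14$. The right-hand side is then
  at most $\frac{\pi^2}{66}(\frac14+e^{-2})<0.06$. On the arc $|z|=60$, it is
  at most $\pi^2/180<0.06$. In both cases it is smaller than $\log b$.

  For $z=2\pi i-s$ with $0\leq s\leq2\pi\delta$, the number $L(z)$ is real,
  and
  \[
    \Re\Phi(z)=\frac{s}{s^2+4\pi^2}\Big(\frac{\pi^2}{6}-\Li(e^{-s})\Big).
  \]
  Both factors are non-negative and increase with $s$ in this range. So the
  maximum on the horizontal side is attained at $2\pi\omega$, a point that we
  have already treated. Finally, $\Phi$ is continuous at $2\pi i$, with
  $\Phi(2\pi i)=0<\log b$. This settles the first side of the polygon for
  small~$\varepsilon$.
\end{proof}

Fix such an~$\varepsilon$. By Lemma~\ref{le:max}, compactness, and
$\Re z_0<0$, there is a $c>0$ such that
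\begin{align*}
  \Re\Phi(z)&\leq\log b-c &&\text{on $\gamma$ outside its central part,}\\
  \Re\Phi(z)+\tfrac12\Re z&\leq\log b-c &&\text{on all of $\gamma$.}
\end{align*}
In view of~\eqref{eq:FP} and Lemma~\ref{le:prod}, the first inequality gives
$F(z,N)=O(b^Ne^{-cN})$ on $\gamma$ outside its central part. The second gives
the same bound on $-\gamma$, by the reflection formula
\begin{equation}\label{eq:refl}
  P_N(-z)=(-1)^Ne^{(N+1)z/2}P_N(z),
\end{equation}
which follows from $1-e^{-v}=-e^{-v}(1-e^v)$. Conjugation carries these
bounds over to $\bar\gamma$ and $-\bar\gamma$. As $\Gamma$ does not depend
on~$N$, everything except the two central segments contributes
$O(b^Ne^{-cN})$ to~\eqref{eq:cauchy}. Theorem~\ref{thm:main} is proved.\qed

\section{Conclusion}

Two facts keep the proof short. Once the factors $-N/(jz)$ are taken out of
the product, the summand in~\eqref{eq:exact} is analytic across the segment
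between $-2\pi i$ and $2\pi i$, and so a single approximation holds on the
whole left half of the contour. Moreover, the identity~\eqref{eq:mean}
removes the dilogarithm from the one part of the contour on which crude bounds
fail.

The assumption $l\geq1$ was not used, so the argument covers every fixed
Laurent coefficient of $\prod_{j=1}^N(1-x^j)^{-1}$ at $x=1$. We have not
pursued further terms of the expansion or the other roots of unity; for these
we refer to~\cite{oS20}.

\begin{thebibliography}{9}

\bibitem{deBr58}
{\sc N.~G. de~Bruijn}, {\em Asymptotic Methods in Analysis},
North-Holland, Amsterdam, 1958.

\bibitem{DrGe14}
{\sc M.~Drmota and S.~Gerhold}, {\em Disproof of a conjecture by Rademacher
on partial fractions}, Proc. Amer. Math. Soc. Ser. B, 1 (2014),
pp.~121--134. arXiv:1312.4289.

\bibitem{oS16a}
{\sc C.~O'Sullivan}, {\em Asymptotics for the partial fractions of the
restricted partition generating function~I}, Int. J. Number Theory, 12
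(2016). arXiv:1507.07975.

\bibitem{oS16b}
{\sc C.~O'Sullivan}, {\em Asymptotics for the partial fractions of the
restricted partition generating function~II}, Integers, 16 (2016).
arXiv:1507.07977.

\bibitem{oS16c}
{\sc C.~O'Sullivan}, {\em Zeros of the dilogarithm}, Math. Comp., 85 (2016).
arXiv:1507.07980.

\bibitem{oS20}
{\sc C.~O'Sullivan}, {\em Rademacher's conjecture and expansions at roots of
unity of products generating restricted partitions}, J. Number Theory, 216
(2020). arXiv:2001.08115.

\bibitem{Ra73}
{\sc H.~Rademacher}, {\em Topics in Analytic Number Theory},
Springer, New York, 1973.

\bibitem{SiZe13}
{\sc A.~V. Sills and D.~Zeilberger}, {\em Rademacher's infinite partial
fraction conjecture is (almost certainly) false}, J. Difference Equ. Appl.,
19 (2013), pp.~680--689.

\end{thebibliography}

\end{document}
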